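# Dimensional reduction for average-field anyons: uniform H² bounds and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Chern–Simons–Schrödinger equation in the trap $x^2+y^2/\varepsilon^2$. Q. Yang showed that, as $\varepsilon\to0$, it reduces to the one-dimensional defocusing quintic NLS with error $O(\varepsilon^{1/4})$, assuming that solutions exist and are bounded in $H^2$ uniformly in $\varepsilon$. We prove this assumption for all times and all coupling constants. We improve the error to $O(\varepsilon)$ and show that this rate is optimal. For data of merely finite energy we obtain the error $O(\varepsilon^{1/2})$. We also compute the next term of the ground state energy and prove that the ground state is unique for small $\varepsilon$.

## 1. Setting and results

Let $\beta\in\mathbb R$ and $0<\varepsilon\le1$. Almost-bosonic anyons in a waveguide are described by the energy
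$$\mathcal E^{2D}_\varepsilon(\psi)=\int_{\mathbb R^2}\big|(-i\nabla+\beta\mathbf A[|\psi|^2])\psi\big|^2+\Big(x^2+\frac{y^2}{\varepsilon^2}\Big)|\psi|^2,\qquad \mathbf A[\rho]=(\nabla^\perp\log|\cdot|)*\rho,$$
and by the Chern–Simons–Schrödinger (CSS) equation $i\partial_t\psi=\delta_{\bar\psi}\mathcal E^{2D}_\varepsilon(\psi)$.

We write $\|\cdot\|$ for the $L^2$ norm and $\Sigma^s$ for the domain of $(-\Delta+|\mathbf x|^2)^{s/2}$, in one or two dimensions. Put
$$b=\pi\beta,\qquad H=-\partial_x^2+x^2,\qquad K=-\partial_y^2+y^2-1,\qquad L=H+K/\varepsilon,$$
$$u(y)=\pi^{-1/4}e^{-y^2/2},\qquad u_\varepsilon(y)=\varepsilon^{-1/4}u(y/\sqrt\varepsilon),\qquad G[g](x,y)=\int\operatorname{sgn}(y-y')g(x,y')\,dy'.$$
Following [RY, Y], we change gauge and rescale:
$$\Phi(t,x,y)=\varepsilon^{1/4}e^{it/\varepsilon}\big(e^{i\beta S*|\psi|^2}\psi\big)(t,x,\sqrt\varepsilon\,y),\qquad S(x,y)=\arctan(y/x).\tag{1}$$
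For fixed $t$ this is a homeomorphism of $\Sigma^1$ and of $\Sigma^2$. Indeed, $\nabla S*|\psi|^2=\mathbf A[|\psi|^2]+(\pi G[|\psi|^2],0)$ is bounded for $\psi\in H^1$, and its gradient lies in $L^2+L^\infty$ for $\psi\in H^2$.

As in [Y, §1.3], whose unknown is $e^{-it/\varepsilon}\Phi$, the CSS equation becomes
$$i\partial_t\Phi=(-D_x^2+x^2+K/\varepsilon+a_0)\Phi,\tag{2}$$
where
$$\rho=|\Phi|^2,\quad a=-bG[\rho],\quad D_x=\partial_x+ia,\quad j_1=\operatorname{Im}(\bar\Phi D_x\Phi),\quad a_0=2bG[j_1].$$
The energy is
$$\mathcal E(\Phi):=\mathcal E^{2D}_\varepsilon(\psi)-\varepsilon^{-1}\|\psi\|^2=\|D_x\Phi\|^2+\|x\Phi\|^2+\varepsilon^{-1}\|K^{1/2}\Phi\|^2 .$$
Given a datum $\Phi_0$ for (2), the limit problem is
$$i\partial_t\varphi=H\varphi+b^2|\varphi|^4\varphi,\qquad \varphi(0)=\varphi_0:=\int\Phi_0\,u\,dy,\tag{3}$$
with energy $\mathcal E^{1D}(\varphi)=\|H^{1/2}\varphi\|^2+\frac{b^2}3\int|\varphi|^6$. Let $E^{2D}_\varepsilon$ and $E^{1D}$ be the minima of $\mathcal E^{2D}_\varepsilon$ and $\mathcal E^{1D}$ at unit mass.

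### Previous results

Rougerie and Yang [RY] derived (3) formally. To my knowledge, the best rigorous results are those of Yang [Y].

* **Dynamics.** Let $\Phi_0=\varphi_0u$ with $\varphi_0\in\Sigma^2$. *Assume* that (2) has a unique solution in $C([0,T_0];\Sigma^2)$, bounded uniformly in $\varepsilon$ [Y, Assumption 1.5]. Then $\|\Phi-\varphi u\|\le C\varepsilon^{1/4}$ on $[0,T_0]$, and $\|\psi-e^{-it/\varepsilon}\varphi u_\varepsilon\|\to0$ with no rate [Y, Theorem 1.6]. The assumption is left open there, except when $T_0\sim\varepsilon$ or $\beta\sim\varepsilon$.
* **Ground states.** One has $E^{2D}_\varepsilon-1/\varepsilon\to E^{1D}$, and minimizers converge in $L^2$ along a subsequence, with no rates [Y, Theorems 1.2 and 1.3].

The Cauchy theory for CSS without a trap [BBS, L, A] does not provide bounds uniform in $\varepsilon$.

### New results

Below, $C$ depends only on $\beta$ and $M$, and never on $\varepsilon$ or $t$.

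**Theorem 1.** Let $\Phi_0\in\Sigma^2(\mathbb R^2)$ satisfy $\|L\Phi_0\|\le M$.

**(a)** Equation (2) has a unique solution $\Phi\in C(\mathbb R;\Sigma^2)$, and
$$\|\Phi(t)\|_{\Sigma^2}\le2\|L\Phi(t)\|\le\exp(Ce^{C|t|}).$$

**(b)** For all $t\in\mathbb R$,
$$\|\Phi(t)-\varphi(t)u\|+\sqrt\varepsilon\,\|L^{1/2}(\Phi(t)-\varphi(t)u)\|\le Ce^{C|t|}\varepsilon .$$

Suppose in addition that $\beta\ne0$ and $\Phi_0=\varphi_0u$, with $\varphi_0\ne0$ independent of $\varepsilon$.

**(c)** The rate is optimal. On every bounded interval $I$ of positive length,
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\sup_{t\in I}\|\Phi(t)-\varphi(t)u\|>0 .$$

**(d)** In the original gauge the rate is exactly $\sqrt\varepsilon$. With $\mathcal H$ the Hilbert transform, for every $t$,
$$\lim_{\varepsilon\to0}\varepsilon^{-1/2}\|\psi(t)-e^{-it/\varepsilon}\varphi(t)u_\varepsilon\|=\frac{\pi|\beta|}{\sqrt2}\,\big\|\varphi(t)\,\mathcal H(|\varphi(t)|^2)\big\|>0 .$$

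Since $L(\varphi_0u)=(H\varphi_0)u$, part (a) proves Yang's assumption for every $T_0$, every $\beta$ and every $\varphi_0\in\Sigma^2$.

A *finite-energy solution* is a distributional solution $\Phi\in L^\infty_{\rm loc}(\mathbb R;\Sigma^1)\cap C(\mathbb R;L^2)$ of (2) with $\|\Phi(t)\|=\|\Phi_0\|$ and $\mathcal E(\Phi(t))\le\mathcal E(\Phi_0)$.

**Theorem 2.** Let $\Phi_0\in\Sigma^1(\mathbb R^2)$ satisfy $\|L^{1/2}\Phi_0\|\le M$. A finite-energy solution exists, and every such solution satisfies
$$\|\Phi(t)-\varphi(t)u\|+\|\psi(t)-e^{-it/\varepsilon}\varphi(t)u_\varepsilon\|\le Ce^{C|t|}\sqrt\varepsilon .$$
If $\Phi_0=\varphi_0u$ with $\varphi_0\in\Sigma^1$ fixed, then also $\|L^{1/2}(\Phi-\varphi u)\|\to0$, locally uniformly in $t$.

In Theorem 2 we claim neither uniqueness nor optimality of the rate for product data.

Let $\varphi_*>0$ be the minimizer of $\mathcal E^{1D}$ at unit mass, and put $n_*=\varphi_*^2$.

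**Theorem 3.** As $\varepsilon\to0$,
$$E^{2D}_\varepsilon=\frac1\varepsilon+E^{1D}-\gamma\varepsilon+O(\varepsilon^2),\qquad \gamma=4\pi\beta^2\int_0^{1/2}\frac{\arcsin z}{z}\,dz\int_{\mathbb R}n_*(n_*')^2\,dx .$$
For small $\varepsilon$ the minimizer is unique up to a constant phase. In the variables (1), and for a suitable phase, it satisfies $\|\Phi-\varphi_*u\|_{\Sigma^1}\le C\varepsilon$.

### Method

In the $L^2$ estimate for the linearized equation, only the *antilinear* part loses a derivative. Because $L$ is positive, this part can be cancelled by a correction built from $e^{-sL}$, with constants independent of $\varepsilon$. This is Proposition 5, the main new estimate.

The correction is an instance of the normal form and modified energy methods [S, HITW]; see [HOV] for a derivative NLS. Estimating $\partial_t\Phi$ in place of two space derivatives goes back to Kato [K]. To continue solutions at fixed $\varepsilon$ we combine a covariant estimate, in the spirit of [OP], with the Brezis–Gallouët inequality [BG], as Demoulini [D] did for a related model.

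Conjugation reverses time and changes $b$ to $-b$, so we only treat $t\ge0$.

## 2. Structure of the nonlinearity

We write $\langle v,w\rangle=\int\bar vw$ and $\|v\|_s=\|H^{s/2}v\|$, and call the corresponding space $X^s$. These norms involve no derivatives or weights in $y$. Put
$$\|v\|_\infty=\sup_x\|v(x,\cdot)\|_{L^2_y},\qquad\text{so that}\qquad \|v\|_\infty^2\le\|v\|\,\|v_x\| .$$

Let $\Pi v=u\int uv\,dy$ and $v^\perp=v-\Pi v$. The operators $H,K,\Pi$ commute, $H\ge1$, and $K\ge2(1-\Pi)$. Hence
$$\|v^\perp\|\le\sqrt\varepsilon\|L^{1/2}v\|,\qquad\|v^\perp\|\le\varepsilon\|Lv\|,\qquad\|v^\perp\|_1\le\sqrt\varepsilon\|Lv\|.\tag{4}$$
The inverses $K^{-1}$ and $(K+2\varepsilon H)^{-1}$ will always act on the range of $1-\Pi$, where their norms are at most $1/2$. The operator $G$ satisfies
$$|G[g]|\le\|g\|_{L^1_y},\qquad\partial_yG[g]=2g,\qquad\int g\,G[h]\,dy=-\int h\,G[g]\,dy .$$

**Lemma 4.** Let $n=\int|\Phi|^2dy$.

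(i) Equation (2) reads $i\partial_t\Phi=L\Phi+N(\Phi)$, where $N=N_3+N_5$ and
$$N_3(\Phi)=2ib\big(G[|\Phi|^2]\Phi_x+G[\Phi\bar\Phi_x]\Phi\big),\qquad N_5(\Phi)=b^2n^2\Phi .$$
Moreover $\mathcal E(\Phi)=\|L^{1/2}\Phi\|^2+U(\Phi)$, where
$$U=Q+\frac{b^2}3\int n^3dx,\qquad Q(\Phi)=-2b\iint G[|\Phi|^2]\operatorname{Im}(\bar\Phi\Phi_x).$$
The differentials are $dQ(\Phi)v=2\operatorname{Re}\langle v,N_3(\Phi)\rangle$ and $dU(\Phi)v=2\operatorname{Re}\langle v,N(\Phi)\rangle$.

(ii) Let $f=G[u^2]=\operatorname{erf}$. For $\eta=\eta(x)$ we have $Q(\eta u)=0$ and
$$N_3(\eta u)=F(\eta):=2ib\big(|\eta|^2\eta_x+\eta^2\bar\eta_x\big)fu=2ib\,\eta\,(|\eta|^2)_x\,fu,\qquad\Pi F(\eta)=0 .$$

(iii) $N_3$ and $N_5$ are continuous real polynomial maps $X^1\to L^2$. For $\Phi$ in a bounded subset of $X^1$, their real-linear derivatives satisfy
$$\|N_3'(\Phi)v\|\le C\|v\|_1,\qquad\|N_3'(\Phi)v\|_{-1}\le C\|v\|,\qquad\|N_5'(\Phi)v\|\le C\|v\|.\tag{5}$$
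On such a set $\|N(\Phi)\|\le C$, and $U$ is Lipschitz for the $L^2$ distance.

(iv) $\|L^{1/2}\Phi\|^2\le(1+|b|\|\Phi\|^2)^2\,\mathcal E(\Phi)$.

*Proof.* (i) Expanding (2), the nonlinear terms are
$$ib\big(2G[\rho]\Phi_x+G[\rho_x]\Phi\big)+2bG[\operatorname{Im}(\bar\Phi\Phi_x)]\Phi+b^2\big(G[\rho]^2-2G[\rho G[\rho]]\big)\Phi .$$
The cubic terms equal $N_3$, because $i\rho_x+2\operatorname{Im}(\bar\Phi\Phi_x)=2i\Phi\bar\Phi_x$. Since $\partial_yG[\rho]=2\rho$ and $G[\rho]\to\pm n$ as $y\to\pm\infty$,
$$2G[\rho G[\rho]]=G[\rho]^2-n^2,\qquad\int\rho\,G[\rho]^2dy=n^3/3 .$$
This gives $N_5$ and the formula for $\mathcal E$. The formula for $dQ$ follows from the antisymmetry of $G$ and one integration by parts in $x$.

(ii) Substitute, and use $\int fu^2\,dy=0$.

(iii) At fixed $x$, the $L^2_y$ norm of each multilinear term is bounded by a constant times the product of the $L^2_y$ norms of its factors. Estimate one factor in $L^2$ (the differentiated one, if there is one) and the others in $\|\cdot\|_\infty$. This gives the continuity and the first and third bounds in (5). By (i), $N_3'(\Phi)$ is a Hessian, so it is symmetric for $\operatorname{Re}\langle\cdot,\cdot\rangle$. The second bound therefore follows from the first by duality. The claim on $U$ follows from the formula for $dU$.

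(iv) We have $n'=2\operatorname{Re}\int\bar\Phi D_x\Phi\,dy$, so $|a|\le|b|\sup n\le|b|\|\Phi\|\|D_x\Phi\|$. Hence $\|\Phi_x\|\le(1+|b|\|\Phi\|^2)\|D_x\Phi\|$. ∎

## 3. A linear estimate without loss of derivatives

**Proposition 5.** Let $R\ge1$. Let $\Phi,\tilde\Phi:[0,T]\to L^2$ be $R$-Lipschitz, with $\|\Phi\|_1,\|\tilde\Phi\|_1\le M$ and $\|L\Phi\|,\|L\tilde\Phi\|\le R$. Put
$$\mathcal N(t)=\int_0^1N'\big(\theta\Phi(t)+(1-\theta)\tilde\Phi(t)\big)\,d\theta .$$
Let $P$ be the identity or a spectral projection of $L$. Suppose that $v=Pv\in L^\infty(0,T;\Sigma^1)$ solves
$$i\partial_tv=Lv+P\mathcal Nv+g,\qquad g\in L^\infty(0,T;L^2).$$
Then
$$\|v(t)\|\le C\exp\big(C(1+\varepsilon^{1/10}R)t\big)\Big(\|v(0)\|+\int_0^t\|g\|\Big).$$

*Proof.* **Step 1: the term that loses a derivative.** Split $N_3'(\Phi)=A_\Phi+B_\Phi$ into its complex-linear and antilinear parts. Explicitly,
$$B_\Phi w=2ib\big(G[\Phi\bar w]\Phi_x+G[\Phi\bar w_x]\Phi\big).$$
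The two parts are $\frac12(N_3'\mp iN_3'i)$, so both are symmetric for $\operatorname{Re}\langle\cdot,\cdot\rangle$. It follows that $\langle v,A_\Phi v\rangle$ is real. It also follows that
$$q_\Phi(v,w):=\langle v,B_\Phi w\rangle,$$
which is antilinear in *both* arguments, is symmetric.

Let $q_t$ be the average over $\theta\in[0,1]$ of $q_{\theta\Phi(t)+(1-\theta)\tilde\Phi(t)}$. The function $v$ is bounded in $\Sigma^1$ and Lipschitz in $\Sigma^{-1}$. So $v\in C([0,T];L^2)$ and $\|v\|^2$ is Lipschitz. By (5), for almost every $t$,
$$\frac d{dt}\|v\|^2=2\operatorname{Im}q_t(v,v)+O\big(\|v\|^2+\|v\|\|g\|\big).\tag{6}$$

**Step 2: three bounds on $q_t$.** We claim that
$$|q_t(v,w)|\le C\|v\|\|w\|_1,\tag{7}$$
$$|q_t(w,w)|\le C\sqrt\varepsilon R\,\|L^{1/2}w\|^2,\tag{8}$$
$$|q_t(w,w)-q_{t'}(w,w)|\le CR|t-t'|\,\|w\|^{1/2}\|w\|_1^{3/2}.\tag{9}$$
The hypotheses are stable under convex combinations, so it suffices to treat $q_{\Phi(t)}$. Bound (7) follows from (5).

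For (8), first note that
$$|q_\Phi(w,w)-q_{\Pi\Phi}(w,w)|\le C\|\Phi^\perp\|_1\|w\|\|w\|_1 .$$
Next, $q_{\Pi\Phi}(\Pi w,\Pi w)=0$, because $\int fu^2\,dy=0$. By symmetry,
$$|q_{\Pi\Phi}(w,w)|=|q_{\Pi\Phi}(w^\perp,w+\Pi w)|\le C\|w^\perp\|\|w\|_1 .$$
Now (8) follows from (4).

For (9), put $\delta=\Phi(t)-\Phi(t')$. The difference is a sum of quadrilinear integrals. Each contains one factor $\delta$, one factor $\Phi(t)$ or $\Phi(t')$, two factors $\bar w$, and one $x$-derivative. If the derivative falls on $\delta$, integrate by parts. Then estimate $\delta$ and the differentiated factor in $L^2$, and the other two factors in $\|\cdot\|_\infty$. The result is at most $C\|\delta\|\|w\|_\infty\|w\|_1$, which gives (9).

**Step 3: the correction.** For $\lambda\ge1$ put $\Lambda=L+\lambda$, and define the symmetric form
$$\mathcal B_t(v,w)=\int_0^\infty q_t(e^{-s\Lambda}v,e^{-s\Lambda}w)\,ds .$$
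We have
$$\int_0^\infty\|\Lambda^{1/2}e^{-s\Lambda}w\|^2ds=\tfrac12\|w\|^2,\qquad \|w\|\le\lambda^{-1/2}\|\Lambda^{1/2}w\| .$$
So (7)–(9) give, with $C$ independent of $\lambda$,
$$\begin{aligned}|\mathcal B_t(v,w)|&\le C\|\Lambda^{-1/2}v\|\|w\|,\\ |\mathcal B_t(w,w)|&\le C\sqrt\varepsilon R\|w\|^2,\\ |\mathcal B_t(w,w)-\mathcal B_{t'}(w,w)|&\le CR\lambda^{-1/4}|t-t'|\|w\|^2 .\end{aligned}\tag{10}$$
Moreover, for $w\in\Sigma^1$,
$$2\mathcal B_t(\Lambda w,w)=-\int_0^\infty\frac d{ds}q_t(e^{-s\Lambda}w,e^{-s\Lambda}w)\,ds=q_t(w,w).\tag{11}$$

Take $\lambda=\lambda_0\varepsilon^{-2/5}$ and set
$$\mathcal I(t)=\|v\|^2+2\operatorname{Re}\mathcal B_t(v,v).$$
By the first bound in (10), we can fix $\lambda_0=\lambda_0(M,\beta)\ge1$ so that $\frac12\|v\|^2\le\mathcal I\le\frac32\|v\|^2$.

By (10), the function $t\mapsto\mathcal B_t(v,v)$ is Lipschitz. Its derivative is, almost everywhere,
$$2\mathcal B_t(\partial_tv,v)+O(R\lambda^{-1/4}\|v\|^2).$$
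Insert $\partial_tv=-i(\Lambda v-\lambda v+P\mathcal Nv+g)$. Antilinearity and (11) give
$$2\mathcal B_t(\partial_tv,v)=iq_t(v,v)-2i\lambda\mathcal B_t(v,v)+2i\mathcal B_t(P\mathcal Nv+g,v).$$
The first term contributes $-2\operatorname{Im}q_t(v,v)$ to $\mathcal I'$, which cancels the first term of (6). For the last term, (5) gives
$$\|\Lambda^{-1/2}P\mathcal Nv\|\le\|\mathcal Nv\|_{-1}\le C\|v\| .$$
Therefore
$$|\mathcal I'|\le C\big(1+\lambda\sqrt\varepsilon R+\lambda^{-1/4}R\big)\mathcal I+C\|g\|\,\mathcal I^{1/2}.$$
Both $\lambda\sqrt\varepsilon$ and $\lambda^{-1/4}$ are $O(\varepsilon^{1/10})$. Gronwall's lemma completes the proof. ∎

## 4. The Cauchy problem: proof of Theorem 1(a)

**Step 1: finite-energy solutions.** Suppose $\|L^{1/2}\Phi_0\|\le M$. Let $P_k=\mathbf 1(L\le k)$, which has finite rank, and solve
$$i\partial_t\Phi^k=L\Phi^k+P_kN(\Phi^k),\qquad\Phi^k(0)=P_k\Phi_0 .$$
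This Hamiltonian ODE conserves mass and energy. By Lemma 4(iv), $\|L^{1/2}\Phi^k(t)\|\le C$ for all $t$.

For fixed $\varepsilon$, the derivatives $\partial_t\Phi^k$ are bounded in $\Sigma^{-1}$, and the embedding $\Sigma^1\subset L^2$ is compact. So a subsequence converges to some $\Phi$ in $L^2$, locally uniformly in time. By Lemma 4(iii), $N(\Phi^k)\to N(\Phi)$ in $X^{-1}$ and $U(\Phi^k)\to U(\Phi)$. Thus $\Phi$ is a finite-energy solution.

By Lemma 4, every finite-energy solution satisfies
$$\|L^{1/2}\Phi(t)\|+\|N(\Phi(t))\|\le C\qquad\text{for all }t.\tag{12}$$

**Step 2: uniform bounds and uniqueness.** Now suppose $\|L\Phi_0\|\le M$, and put
$$R(t)=1+\max_{[0,t]}\big(\|L\Phi^k\|+\|\partial_t\Phi^k\|\big).$$
The two norms here differ by at most $\|N(\Phi^k)\|\le C$. Apply Proposition 5 with $\Phi=\tilde\Phi=\Phi^k$, $P=P_k$ and $v=\partial_t\Phi^k$. This gives
$$R(t)\le C_0\exp\big(C_0(1+\varepsilon^{1/10}R(t))t\big),\qquad C_0=C_0(M,\beta).$$
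Since $R$ is continuous, a first-exit argument has two consequences. First, $R(t)\le3C_0$ for $t\le\tau:=1/(C_0+3C_0^2)$. Second,
$$R(t)\le C_0e^{2C_0t}\qquad\text{whenever}\qquad C_0e^{2C_0t}<\varepsilon^{-1/10}.\tag{13}$$
Both bounds pass to the limit $\Phi$.

Two solutions in $L^\infty(0,T;\Sigma^2)$ with the same datum coincide, by Proposition 5 applied to their difference. Iterating the local construction gives a unique maximal solution in $L^\infty_{\rm loc}\Sigma^2$. It satisfies (12), and it can be continued as long as $\|L\Phi(t)\|$ stays bounded.

**Step 3: a covariant identity.** Let $\Phi\in L^\infty(0,T;\Sigma^2)$ be this solution. Put
$$\mathcal L=-D_x^2+x^2+K/\varepsilon=L-2ia\partial_x-ia_x+a^2,\qquad w=\mathcal L\Phi .$$
The functions $a,a_x,a_0$ are bounded on $[0,T]\times\mathbb R^2$. By (12) and the estimates in the proof of Lemma 4(iii), we have $|a|\le C$ and $\|w-L\Phi\|\le C$.

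Let $j_2=\operatorname{Im}(\bar\Phi\Phi_y)$. The continuity equation $\partial_t\rho=-2\partial_xj_1-2\varepsilon^{-1}\partial_yj_2$ and the definition of $a_0$ give
$$E_1:=\partial_ta-\partial_xa_0=4bj_2/\varepsilon,\qquad E_2:=\partial_ya_0=4bj_1 .$$
Apply $\mathcal L$ to the equation $i\partial_t\Phi=w+a_0\Phi$. Leibniz's rule is valid in distributions, since $\partial_ta$ and $\nabla a_0$ are locally square integrable. We obtain
$$i\partial_tw=(\mathcal L+a_0)w+g,\tag{14}$$
where
$$\begin{aligned}g&=E_1D_x\Phi+D_x(E_1\Phi)-\varepsilon^{-1}\big(E_2\Phi_y+\partial_y(E_2\Phi)\big)\\&=\frac{4b}\varepsilon\big(2j_2D_x\Phi-2j_1\Phi_y+(\partial_xj_2-\partial_yj_1)\Phi\big).\end{aligned}$$
Second derivatives cancel in the last term:
$$\partial_xj_2-\partial_yj_1=2\operatorname{Im}(\bar\Phi_x\Phi_y)+2b\rho^2-a\rho_y .$$
Hence $|g|\le C\varepsilon^{-1}(|\Phi||\nabla\Phi|^2+|\Phi|^3+|\Phi|^5)$.

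On bounded subsets of $H^1(\mathbb R^2)$, the Gagliardo–Nirenberg and Brezis–Gallouët [BG] inequalities read
$$\|\nabla\Phi\|_{L^4}^2\le C\|\Phi\|_{H^2},\qquad\|\Phi\|_{L^\infty(\mathbb R^2)}\le C\sqrt{\log(e+\|\Phi\|_{H^2})}.$$
Since $\|\Phi\|_{H^2}\le C\|L\Phi\|$, we conclude that
$$\|g\|\le C\varepsilon^{-1}(e+\|w\|)\sqrt{\log(e+\|w\|)}.\tag{15}$$

**Step 4: the $L^2$ estimate for (14).** We claim that
$$w\in C([0,T];L^2),\qquad\|w(t)\|\le\|w(0)\|+\int_0^t\|g\|.\tag{16}$$
We use Friedrichs' commutator argument. Let $J=(1+\delta H)^{-1}$ with $0<\delta\le1$. Then $Jw$ solves (14) with $g$ replaced by
$$g_\delta=Jg+[J,\,-2ia\partial_x-ia_x+a^2+a_0]w .$$
Commutators of $J$ with bounded functions tend to zero strongly as $\delta\to0$. For the remaining term,
$$[J,a\partial_x]=\delta J\big(\partial_x\circ a_x\partial_x+a_x\partial_x^2+2xa\big)J .$$
So $\|[J,a\partial_x]w\|$ is at most a $\delta$-independent multiple of $\|\sqrt\delta H^{1/2}Jw\|+\|\delta HJw\|$. By the spectral theorem, this quantity is at most $2\|w\|$ and tends to zero. Hence $g_\delta\to g$ in $L^1(0,T;L^2)$.

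The operator $\mathcal L+a_0-L$ is symmetric and maps $Jw$ into $L^\infty(0,T;L^2)$. Duhamel's formula for $e^{-itL}$ therefore gives
$$Jw\in C([0,T];L^2),\qquad \frac d{dt}\|Jw\|^2=2\operatorname{Im}\langle Jw,g_\delta\rangle .$$
The same identity holds for the difference of two regularizations. So $Jw$ is Cauchy in $C([0,T];L^2)$ as $\delta\to0$, and (16) follows.

**Step 5: conclusion.** By interpolation, $\Phi\in C([0,T];\Sigma^1)$, so $w-L\Phi$ is continuous in $L^2$. Together with (16) this gives $\Phi\in C([0,T];\Sigma^2)$.

By (15) and (16), the function $Y(t)=e+\|w(0)\|+\int_0^t\|g\|$ satisfies $Y'\le C\varepsilon^{-1}Y\sqrt{\log Y}$. Hence
$$\|L\Phi(t)\|\le\exp\big(C(1+t^2/\varepsilon^2)\big),\tag{17}$$
and the solution is global.

If the condition in (13) holds, then (13) gives the bound in (a). Otherwise $1/\varepsilon\le Ce^{Ct}$, and (17) gives it. Finally $\|\Phi\|_{\Sigma^2}=\|(H+K+1)\Phi\|\le2\|L\Phi\|$. ∎

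## 5. The optimal rate: proof of Theorem 1(b)–(d)

Equation (3) is globally well posed in $\Sigma^1(\mathbb R)$ and conserves mass and energy [C, §9.2]. So $\|\varphi(t)\|_1\le C$. When $\|\varphi_0\|_2\le M$, the inequality $\||\varphi|^4\varphi\|_2\le C\|\varphi\|_{L^\infty}^4\|\varphi\|_2$ and Gronwall's lemma give
$$\|\varphi(t)\|_2+\|\partial_t\varphi(t)\|\le Ce^{Ct}.\tag{18}$$

Put $\mathcal T=i\partial_t-H$. For functions $m,z$ of $(t,x)$,
$$\mathcal T(mz_x)=m\,\partial_x\mathcal Tz+2xmz+(im_t+m_{xx})z_x+2m_xz_{xx}.\tag{19}$$
Note also that $(i\partial_t+H)\bar z=-\overline{\mathcal Tz}$.

*Proof of (b).* By (13) and (18), there is $C_1\ge1$ with the following property. If $C_1e^{C_1t}<\varepsilon^{-1/10}$, then $\Phi$ and $\tilde\Phi=\varphi u$ satisfy the hypotheses of Proposition 5 on $[0,t]$, with $R=C_1e^{C_1t}$.

If this condition fails, then $\varepsilon(C_1e^{C_1t})^{10}\ge1$, and (b) follows from (12). So assume that it holds.

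By Lemma 4(ii), the difference $d=\Phi-\varphi u$ solves
$$i\partial_td=Ld+\mathcal Nd+F(\varphi).$$
Split $F(\varphi)=F_++F_-$, where
$$F_+=2ib|\varphi|^2\varphi_xfu,\qquad F_-=2ib\varphi^2\bar\varphi_xfu .$$
Apply (19) with $z=\varphi$ and with $m=|\varphi|^2$ or $m=\bar\varphi^2$. By (18), the functions $m_t,m_{xx},\varphi_{xx}$ are controlled in $L^2$, and $m,m_x,\varphi_x$ are controlled in $L^\infty$. Hence
$$\|F_\pm\|_1+\|(i\partial_t\mp H)F_\pm\|\le Ce^{Ct}.\tag{20}$$

The two parts need different correctors. Define
$$\Phi_1=-\varepsilon K^{-1}F_+-\varepsilon(K+2\varepsilon H)^{-1}F_- .$$
Then $\Phi_1\in L^\infty_{\rm loc}\Sigma^1$ and $\|\Phi_1\|_1\le Ce^{Ct}\varepsilon$. Since
$$i\partial_t-L=(i\partial_t-H)-K/\varepsilon=(i\partial_t+H)-(K+2\varepsilon H)/\varepsilon,$$
we have
$$F(\varphi)-(i\partial_t-L)\Phi_1=\varepsilon K^{-1}(i\partial_t-H)F_++\varepsilon(K+2\varepsilon H)^{-1}(i\partial_t+H)F_- .$$
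By (20) and (5), the function $v=d-\Phi_1$ therefore solves $i\partial_tv=Lv+\mathcal Nv+g$ with $\|g\|\le Ce^{Ct}\varepsilon$. By (4), $\|v(0)\|\le C\varepsilon$.

Since $\varepsilon^{1/10}R\le1$, Proposition 5 gives $\|d(t)\|\le Ce^{Ct}\varepsilon$. Finally,
$$\|L^{1/2}d\|^2\le\|d\|\|Ld\|\le Ce^{Ct}\varepsilon .$$
∎

*Proof of (c).* Projecting the equation with $1-\Pi$ gives
$$\varepsilon^{-1}\Phi^\perp=\mathcal TK^{-1}\Phi^\perp-K^{-1}N(\Phi)^\perp .\tag{21}$$
By (b) and (5), the right side tends to $-K^{-1}F(\varphi)$ in distributions. Hence
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\sup_I\|\Phi^\perp\|\ge\sup_I\|K^{-1}F(\varphi)\| .$$
If $F(\varphi(t))=0$, then $\partial_x|\varphi(t)|^4=0$, so $\varphi(t)=0$. This contradicts conservation of mass. Since $\|\Phi-\varphi u\|\ge\|\Phi^\perp\|$, (c) follows. ∎

*Proof of (d).* For a real density $\varrho$, put
$$\sigma[\varrho](x,y)=\iint\arctan\frac{\sqrt\varepsilon\,(y-y')}{x-x'}\,\varrho(x',y')\,dx'dy' .$$
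By (1),
$$\Big|\,\|\psi-e^{-it/\varepsilon}\varphi u_\varepsilon\|-\big\|(e^{-i\beta\sigma[|\Phi|^2]}-1)\varphi u\big\|\,\Big|\le\|\Phi-\varphi u\| .\tag{22}$$

The $x$-derivative of $\arctan(h/x)$ is $\pi\operatorname{sgn}(h)\delta_0-h/(x^2+h^2)$. So convolution with $\arctan(h/x)$ is the Fourier multiplier
$$-i\pi\operatorname{sgn}(h)\,\frac{1-e^{-|h\xi|}}{\xi}.$$
This multiplier is bounded by $\pi|h|$. Divided by $h$, it tends to $-i\pi\operatorname{sgn}\xi$ as $h\to0$, which is the symbol of $\pi\mathcal H$.

By Plancherel, Minkowski, and the bound $\|\bar vw\|_{L^2_x}\le\|v\|_{L^2_x}\|w\|_{H^1_x}$,
$$\big\|\sigma[\operatorname{Re}\bar vw]\,\varphi u\big\|\le C\sqrt\varepsilon\,\|(1+|y|)v\|\,\|w\|_1 .\tag{23}$$
Take $v=\Phi+\varphi u$ and $w=\Phi-\varphi u$. By (b) and (12), replacing $|\Phi|^2$ by $|\varphi u|^2$ in (22) costs $O(\varepsilon)$.

Dominated convergence on the Fourier side gives
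$$\varepsilon^{-1/2}\sigma[|\varphi u|^2]\,u\to\pi\,\mathcal H(|\varphi|^2)\,yu\qquad\text{in }L^2 .$$
So we may further replace $\sigma$ by $\pi\sqrt\varepsilon\,y\,\mathcal H(|\varphi|^2)$, at a cost $o(\sqrt\varepsilon)$. Dominated convergence and $\|yu\|^2=\frac12$ now give the stated limit. It is positive because
$$\int x|\varphi|^2\,\mathcal H(|\varphi|^2)\,dx=\frac{\|\varphi\|^4}{2\pi}>0 .$$
∎

## 6. Finite-energy data: proof of Theorem 2

Existence was proved in Step 1 of Section 4. Write $\Phi=\eta u+r$ with $r=\Phi^\perp$. By (12), (4) and the equation,
$$\|\eta\|_1+\|\partial_t\eta\|_{-1}+\|r\|_1\le C,\qquad\|r\|\le C\sqrt\varepsilon .$$

Call a distribution in $(t,x)$ *negligible* if it has the form
$$\sqrt\varepsilon\,g_1+\varepsilon\,\partial_xg_2+\varepsilon\,\mathcal Tg_3 .$$
Here $g_1,g_2$ must be bounded by $C$ in $L^\infty_t(L^1_x+L^2_x)$, and $g_3$ must be weakly continuous in $t$ and bounded by $C$ in $L^2_x$.

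**Step 1: $\mathcal T\eta-b^2|\eta|^4\eta$ is negligible.** By Lemma 4(ii), this expression equals
$$\int u\,\big(N(\eta u+r)-N(\eta u)\big)\,dy .$$
The quintic part is $O(\sqrt\varepsilon)$ in $L^2_x$. Every cubic term containing an undifferentiated factor $r$ or $\bar r$ is $O(\sqrt\varepsilon)$ in $L^1_x$. By the antisymmetry of $G$, the remaining terms are
$$2ib\big(|\eta|^2p_x-\eta^2\bar p_x\big),\qquad p=\int fu\,r\,dy .$$

Equation (21) and its conjugate can be written as
$$r=\varepsilon K^{-1}\big(\mathcal Tr-N(\Phi)^\perp\big),\qquad\bar r=-\varepsilon(K+2\varepsilon H)^{-1}\big(\mathcal T\bar r+\overline{N(\Phi)^\perp}\big).$$
So each $\tilde p\in\{p,\bar p\}$ has the form $\tilde p=\varepsilon\mathcal Tz+\varepsilon\omega$, where $\|z\|_1+\|\omega\|\le C$ and $z$ is weakly continuous in $\Sigma^1$.

Let $m\in\{|\eta|^2,\eta^2\}$. Multiplication by $\eta$ maps $H^1$ to $\Sigma^1$, and by duality it maps $\Sigma^{-1}$ to $H^{-1}$. Hence $\|m\|_{H^1}+\|m_t\|_{H^{-1}}\le C$. Let $\tilde m$ be the Fourier truncation of $m$ to $|\xi|\le\varepsilon^{-1/2}$. Then
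$$\|m-\tilde m\|\le C\sqrt\varepsilon,\qquad\|\tilde m\|_{H^1}\le C,\qquad\|\tilde m_t\|+\|\tilde m_{xx}\|\le C\varepsilon^{-1/2}.$$
By (19),
$$\begin{aligned}m\tilde p_x={}&(m-\tilde m)\tilde p_x-\varepsilon\big(\tilde m_x\omega+2x\tilde mz+(i\tilde m_t-\tilde m_{xx})z_x\big)\\&+\varepsilon\,\partial_x(\tilde m\omega-2\tilde m_xz_x)+\varepsilon\,\mathcal T(\tilde mz_x).\end{aligned}$$
By Cauchy–Schwarz, the right side is negligible.

**Step 2: the $L^2$ estimate.** We use the Strichartz estimate for the harmonic oscillator [C, §§2.7 and 9.2],
$$\|e^{isH}\zeta\|_{L^4([0,1];L^\infty)}\le C\|\zeta\|,$$
and the identity $\partial_xe^{isH}\zeta=e^{isH}(\cos2s\,\zeta_x+i\sin2s\,x\zeta)$.

Let $P=\mathbf 1(H\le1/\varepsilon)$, and let $\zeta=P\zeta$ with $\|\zeta\|=1$. Then $\|\zeta\|_1\le\varepsilon^{-1/2}$, so
$$\int_0^t\Big(\|e^{isH}\zeta\|_{L^2\cap L^\infty}+\sqrt\varepsilon\,\|\partial_xe^{isH}\zeta\|_{L^2\cap L^\infty}\Big)ds\le C(1+t).$$

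Put $\chi=\eta-\varphi$, so that $\chi(0)=0$. By Step 1, $\mathcal T\chi$ is the sum of a negligible term and a term bounded in $L^2$ by $C\|\chi\|$. Test this identity against $e^{i(t-s)H}\zeta$ on $0\le s\le t$. The term $\varepsilon\mathcal Tg_3$ contributes only boundary terms, of size $O(\varepsilon)$. We obtain
$$\|P\chi(t)\|\le C(1+t)\sqrt\varepsilon+C\int_0^t\|\chi\| .$$
Also $\|(1-P)\chi\|\le\sqrt\varepsilon\|\chi\|_1\le C\sqrt\varepsilon$. Gronwall's lemma gives the bound for $\Phi$. The bound for $\psi$ follows from (22) and from (23) with $v=w=\Phi$.

**Step 3: the energy norm.** If $\Phi_0=\varphi_0u$, then
$$\mathcal E(\Phi(t))\le\mathcal E^{1D}(\varphi_0)=\mathcal E(\varphi(t)u).$$
Hence
$$\|L^{1/2}(\Phi-\varphi u)\|^2\le U(\varphi u)-U(\Phi)-2\operatorname{Re}\langle H^{1/2}\varphi,H^{1/2}\chi\rangle .$$
The difference $U(\varphi u)-U(\Phi)$ tends to zero by Lemma 4(iii). The last term tends to zero uniformly on $[0,T]$, because $\chi$ is bounded in $\Sigma^1$, $\chi\to0$ in $L^2$, and $\varphi([0,T])$ is compact in $\Sigma^1$. ∎

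## 7. Ground states: proof of Theorem 3

By (1), $E^{2D}_\varepsilon-1/\varepsilon$ is the minimum of $\mathcal E$ at unit mass. Minimizers exist, by Lemma 4 and the compactness of $\Sigma^1\subset L^2$.

Put $\Phi_*=\varphi_*u$. Since $\mathcal E(\Phi_*)=E^{1D}$, Lemma 4(iv) shows that minimizers are bounded in $X^1$, uniformly in $\varepsilon$.

**Step 1: preliminary identities.** The Euler–Lagrange equation for $\varphi_*$ is
$$h\varphi_*=0,\qquad h=H+b^2n_*^2-\mu,$$
for some $\mu\in\mathbb R$. In particular $\varphi_*\in\Sigma^2$. Since $\varphi_*>0$, zero is the lowest eigenvalue of $h$, and it is simple and isolated.

So $h+K/\varepsilon$ has kernel $\mathbb C\Phi_*$ and a spectral gap that is uniform in $\varepsilon\le1$. Combining this with $h+K/\varepsilon\ge L-\mu$, we get, for some $c>0$,
$$\langle v,(h+K/\varepsilon)v\rangle\ge c\|L^{1/2}v\|^2\qquad\text{if }|\langle\Phi_*,v\rangle|^2\le\tfrac12\|v\|^2 .\tag{24}$$

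Let $\|\Phi\|=1$ and $d=\Phi-\Phi_*$. Using $E^{1D}=\mu-\frac23b^2\int n_*^3$, we find the exact identity
$$\mathcal E(\Phi)-E^{1D}=\langle d,(h+K/\varepsilon)d\rangle+\frac{b^2}3\int(n-n_*)^2(n+2n_*)\,dx+Q(\Phi).\tag{25}$$

Put $F_*=F(\varphi_*)=2ib\,\varphi_*n_*'\,fu$. Since $Q(\Pi\Phi)=0$, for $\Phi$ in a bounded subset of $X^1$ we have
$$\begin{aligned}Q(\Phi)&=2\operatorname{Re}\int_0^1\langle d^\perp,N_3(\Pi\Phi+\theta d^\perp)\rangle\,d\theta\\&=2\operatorname{Re}\langle d^\perp,F_*\rangle+O(\|d^\perp\|\|d\|_1).\end{aligned}\tag{26}$$
Define $\gamma=\langle F_*,K^{-1}F_*\rangle$. Step 3 shows that this is the constant in the theorem.

**Step 2: upper and lower bounds.** Let $w=K^{-1}F_*\in\Sigma^1$, and take the trial state
$$\Phi=(1-\varepsilon^2\|w\|^2)^{1/2}\Phi_*-\varepsilon w .$$
The three terms in (25) are $\varepsilon\gamma+O(\varepsilon^2)$, $O(\varepsilon^4)$ and $-2\varepsilon\gamma+O(\varepsilon^2)$ respectively. Hence
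$$\min\mathcal E\le E^{1D}-\gamma\varepsilon+C\varepsilon^2 .$$

Now let $\Phi$ be a minimizer, with its phase chosen so that $\alpha=\langle\Phi_*,\Phi\rangle\in[0,1]$. Then
$$|\langle\Phi_*,d\rangle|^2=(1-\alpha)^2\le1-\alpha=\tfrac12\|d\|^2 .$$
So (24) with $\varepsilon=1$ gives $\langle d,(h+K)d\rangle\ge c'\|d\|_{\Sigma^1}^2$ for some $c'>0$. The error in (26) is at most $\frac{c'}2\|d\|_{\Sigma^1}^2+C\langle d,Kd\rangle$.

The middle term of (25) is nonnegative. For small $\varepsilon$, completing the square gives
$$\begin{aligned}\mathcal E(\Phi)-E^{1D}&\ge\frac{c'}2\|d\|_{\Sigma^1}^2+\Big(\frac1\varepsilon-C\Big)\langle d,Kd\rangle+2\operatorname{Re}\langle d^\perp,F_*\rangle\\&\ge\frac{c'}2\|d\|_{\Sigma^1}^2-\frac{\gamma\varepsilon}{1-C\varepsilon}.\end{aligned}$$
Comparison with the upper bound proves the expansion, and also $\|d\|_{\Sigma^1}\le C\varepsilon$.

**Step 3: the constant.** We have
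$$\gamma=4b^2\langle fu,K^{-1}fu\rangle\int n_*(n_*')^2\,dx .$$
By Mehler's formula, $\langle fu,e^{-sK}fu\rangle=\mathbb E[f(Y)f(Y')]$, where $Y,Y'$ are centered jointly Gaussian variables of variance $\frac12$ and correlation $e^{-2s}$.

Let $Z,Z'$ be two further independent centered Gaussians of variance $\frac12$. Then $Y-Z$ and $Y'-Z'$ have correlation $e^{-2s}/2$. By the definition of $f$ and Sheppard's formula for Gaussian signs,
$$\mathbb E[f(Y)f(Y')]=\mathbb E[\operatorname{sgn}(Y-Z)\operatorname{sgn}(Y'-Z')]=\frac2\pi\arcsin\frac{e^{-2s}}2 .$$
Integrating over $s>0$ gives
$$\langle fu,K^{-1}fu\rangle=\frac1\pi\int_0^{1/2}\frac{\arcsin z}z\,dz .$$
Since $b=\pi\beta$, this is the stated value of $\gamma$.

**Step 4: uniqueness.** Let $\Phi,\tilde\Phi$ be minimizers with phases chosen as in Step 2, and put $v=\Phi-\tilde\Phi$. We have $L\tilde\Phi+N(\tilde\Phi)=\mu_\varepsilon\tilde\Phi$ for some real $\mu_\varepsilon$. Pairing with $\Phi_*$ gives $\mu_\varepsilon=\mu+O(\varepsilon)$.

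Apply Taylor's formula to $\mathcal E-\mu_\varepsilon\|\cdot\|^2$ at its critical point $\tilde\Phi$. Both minimizers are within $C\varepsilon$ of $\Phi_*$ in $X^1$, so
$$0=\langle v,(L-\mu)v\rangle+\operatorname{Re}\langle v,N'(\Phi_*)v\rangle+O(\varepsilon\|v\|_1^2).$$

The quintic part satisfies $\operatorname{Re}\langle v,N_5'(\Phi_*)v\rangle\ge b^2\langle v,n_*^2v\rangle$. For the cubic part, recall that $Q$ vanishes on the range of $\Pi$. The symmetry of the Hessian, (5) and (4) then give
$$\operatorname{Re}\langle v,N_3'(\Phi_*)v\rangle=\operatorname{Re}\langle v^\perp,N_3'(\Phi_*)(v+\Pi v)\rangle=O\big(\sqrt\varepsilon\,\|L^{1/2}v\|^2\big).$$

Finally, $\langle\Phi_*,v\rangle$ is real and $\|\Phi\|=\|\tilde\Phi\|$, so
$$\langle\Phi_*,v\rangle=\operatorname{Re}\big\langle\Phi_*-\tfrac12(\Phi+\tilde\Phi),v\big\rangle=O(\varepsilon\|v\|).$$
Thus (24) applies and yields $0\ge(c-C\sqrt\varepsilon)\|L^{1/2}v\|^2$. For small $\varepsilon$ this forces $v=0$. ∎
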